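\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\norm}[1]{\big\|#1\big\|}
\newcommand{\mA}[1]{\overline{A^{3,\eps}_{#1}}}
\newcommand{\mB}[1]{\overline{B^{3,\eps}_{#1}}}
\newcommand{\lA}{\mathsf{A}}
\newcommand{\lB}{\mathsf{B}}
\newcommand{\hB}{\widehat{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
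\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A Short Proof of the Diffusion Limit in a 3D Thin Domain]{A Short Proof of the It\^o-Stratonovich Diffusion Limit for the Magnetic Field in a 3D Thin Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Butori, Flandoli and Luongo showed that the vertical average of a passive magnetic field, transported and stretched by a small scale white noise in a thin layer, converges to the solution of a mean field equation. We give a short, self-contained proof of their theorem. It rests on an elementary inequality in $\C^3$: in a suitable norm on the Fourier coefficients, stretching is a small perturbation of transport. A single application of It\^o's formula then bounds both the energy and the variance of every mode. The same argument removes the smallness assumption on the noise, improves the rates of convergence and makes them uniform in time.
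\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}
The subject of this note is the induction equation for a magnetic field $B^\eps_t$ on the thin torus $\T^3_\eps=\T^2\times\R/(2\pi\eps\Z)$,
\begin{equation}\label{intro eq}
\partial_tB^\eps_t=\eta\Delta B^\eps_t+\curl(B^\eps_t\times v^\eps_t),\qquad \operatorname{div}B^\eps_t=0.
\end{equation}
The velocity $v^\eps_t$ is Gaussian, white in time and concentrated on scales of order $\eps$, and the product is a Stratonovich one. Butori, Flandoli and Luongo \cite[Theorem 2.15]{BFL} proved, with explicit rates, that as $\eps\to0$ the vertical average of $B^\eps_t$ approaches the solution of the deterministic equation on $\T^2$
\begin{equation}\label{intro limit}
\partial_t\overline B_t=(\eta+\eta_T)\Delta\overline B_t+\curl(\mathcal A\overline B_t),\qquad \mathcal A=\operatorname{diag}(\alpha,\alpha,0).
\end{equation}
We give a new proof of this result, in the stronger form of Theorem \ref{main thm}.

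Limits of this kind go back to Galeati \cite{G}. They were made quantitative in \cite{FGL}, where the error is controlled by the largest Fourier coefficient of the noise. For vector fields the obstacle is the stretching term $B^\eps_t\cdot\nabla v^\eps_t$, which destroys the $L^2$ balance. It was first handled by Flandoli and Luo \cite{FL} in a two dimensional model with three components.

The proof in \cite{BFL} splits \eqref{intro eq} into equations for the vertical mean and for the oscillation, and closes a system of four coupled energy inequalities. It then estimates stochastic convolutions in two Sobolev norms and interpolates. The closest later work is that of Butori and Luongo \cite{BL} on the full torus. They estimate the whole field in $H^{-1}$, treat the third component separately when the noise is nearly two dimensional, and conclude again by interpolating bounds on stochastic convolutions. Both arguments absorb the stretching into $\eta\Delta$ through a smallness condition on the noise.

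We replace these steps by one inequality between vectors of $\C^3$ (Lemma \ref{key lemma}) and one finite dimensional It\^o formula (Proposition \ref{prop variance}). The equation is never split. We need no coupled system of estimates, no maximal inequality, no smoothing estimate for the heat semigroup and no smallness condition.

Several ingredients have precedents. Second moments of a magnetic field in a white noise flow were studied by Kazantsev \cite{K}; see \cite{BGM} for rigorous results in negative Sobolev norms. The balance of second moments mode by mode is used for passive scalars in \cite{G,LTZ}. The choice of the vector potential and of $B^3$ as the quantities to control is taken from \cite{BFL}, and the use of the spectral gap of a thin domain is classical \cite{RS}. An energy that weighs low and high modes differently is used for stretching noise with hyperdissipation in \cite{ABL}. Our contribution is the anisotropic norm \eqref{def norm} and the inequality it satisfies.

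Section \ref{sec setting} describes the model and states the theorem. Section \ref{sec a priori} contains the main estimate, from which the theorem is deduced in Section \ref{sec proof}. The It\^o-Stratonovich corrector is computed in Appendix \ref{app corrector}.

\subsection{Comments on the Physical Meaning}
By Zeldovich's theorem \cite{Z}, a planar flow is not a dynamo, however strong it is: the vertical field is a passive scalar, and once it has decayed the same is true of the flux function of the horizontal field. The leading part of $v^\eps_t$ is planar. Lemma \ref{key lemma} expresses Zeldovich's mechanism in a form that tolerates the remaining part of the noise, and this is why smallness can be dropped. As a result the eddy diffusivity $\eta_T$, which is less than $\eta/2$ in \cite{BFL}, can be any multiple of $\eta$. Moreover, the absence of dynamo observed in \cite{BFL} for \eqref{intro limit} holds, in mean square, already for \eqref{intro eq} with small $\eps$; see \eqref{decay}.

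\section{Functional Setting and Main Results}\label{sec setting}
We fix the notation in Section \ref{sec notation} and recall the noise of \cite{BFL} in Section \ref{sec noise}. The theorem is stated in Section \ref{sec results}, and the idea of its proof is explained in Section \ref{sec strategy}.

\subsection{Notation}\label{sec notation}
Let $\T^2=\R^2/(2\pi\Z)^2$ and $\eps=1/N$ with $N\in\N$. The nonzero frequencies of $\T^3_\eps$ form the set $\Z^{3,N}_0=(\Z^2\times N\Z)\smallsetminus\{0\}$, and $\Z^2_0$ is the subset on which the third coordinate vanishes. Dot and cross products are extended bilinearly to $\C^3$, while $|\cdot|$ is the Hermitian norm and $^*$ is complex conjugation. For $b\in\C^3$ we write $b_H=(b_1,b_2,0)$ and $b^\perp=(-b_2,b_1,0)$. Then
\begin{equation}\label{cross}
(q\times m)_H=q_3\,m^\perp-m_3\,q^\perp,\qquad q,m\in\C^3.
\end{equation}
For a zero mean function $f=\sum_{l\in\Z^{3,N}_0}\widehat f(l)e^{il\cdot x}$ we set
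\[
\|f\|^2_{\dot H^a}=\sum_l|l|^{2a}|\widehat f(l)|^2,\qquad \|f\|^2=\|f\|^2_{\dot H^0}=\frac1{8\pi^3\eps}\int_{\T^3_\eps}|f|^2dx.
\]
The vertical average $\overline f$ retains the frequencies in $\Z^2_0$, and $f'=f-\overline f$. The potential of a zero mean, divergence free field $B$ is $A=(-\Delta)^{-1}\curl B$, so that $\|A\|=\|B\|_{\dot H^{-1}}$. For $h\in\Z^2_0$, since $h\cdot\hB(h)=0$,
\begin{equation}\label{potential}
\widehat{A}^3(h)=\frac{i\,h^\perp\cdot\hB(h)}{|h|^2},\qquad |\widehat{A}^3(h)|=\frac{|\hB(h)_H|}{|h|}.
\end{equation}
Constants denoted by $C$, or implicit in $\lesssim$ and $O(\cdot)$, depend only on the parameters in Hypothesis \ref{hyp} below. Any further dependence is shown by a subscript.

\subsection{Description of the Stochastic System}\label{sec noise}
Throughout, $k$ ranges over the elements of $\Z^{3,N}_0$ with $N\le|k_H|\le2N$, and $j\in\{1,2\}$. The velocity is the time derivative of
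\[
W^\eps_t=\sum_{k_3=0}\Big(\frac{ik^\perp}{C_{1,H}|k|^2}W^{k,1}_t+\frac{e_3}{C_{2,H}|k|^{\gamma/2}}W^{k,2}_t\Big)e^{ik\cdot x}
+\sum_{k_3\ne0,\ j}\frac{a_{k,j}}{C_V|k|^{\beta/2}}W^{k,j}_te^{ik\cdot x}.
\]
Here $e_3=(0,0,1)$, and $a_{k,1},a_{k,2}$ is a real orthonormal basis of the plane orthogonal to $k$, with $a_{-k,j}=a_{k,j}$. The $W^{k,j}=(W^{-k,j})^*$ are complex Brownian motions whose only nonzero covariations are $[W^{k,j},W^{-k,j}]_t=2t$ and, for $k_3=0$, $[W^{k,1},W^{-k,2}]_t=2\rho t$.

\begin{hypothesis}\label{hyp}
$\eta,\,C_{1,H},\,C_{2,H},\,C_V>0$, $\ \beta,\gamma\ge4$ and $\rho\in[-1,1]$.
\end{hypothesis}
The additional condition $C_{1,H}^2>3\pi/\eta$ of \cite{BFL} is not assumed.

It is convenient to move the correlation into the coefficients. For $k_3=0$ write $W^{k,2}=\rho W^{k,1}+\sqrt{1-\rho^2}\,Z^{k,2}$, discarding the index $(k,2)$ if $|\rho|=1$. For all other indices let $Z^{k,j}=W^{k,j}$. The only nonzero covariations are now $[Z^{k,j},Z^{-k,j}]_t=2t$, and $W^\eps=\sum_{k,j}\sigma_{k,j}Z^{k,j}$, where $\sigma_{k,j}=s_{k,j}e^{ik\cdot x}$ and
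\begin{align*}
s_{k,1}&=\frac{ik^\perp}{C_{1,H}|k|^2}+\frac{\rho\,e_3}{C_{2,H}|k|^{\gamma/2}},\qquad
s_{k,2}=\frac{\sqrt{1-\rho^2}\,e_3}{C_{2,H}|k|^{\gamma/2}} &&\text{if }k_3=0,\\
s_{k,j}&=\frac{a_{k,j}}{C_V|k|^{\beta/2}}&&\text{if }k_3\neq0.
\end{align*}
Note that $s_{-k,j}=s_{k,j}^*$. Since $\beta,\gamma\ge4$, each $s=s_{k,j}$ satisfies
\begin{equation}\label{size s}
s\cdot k=0,\qquad |s|\lesssim|k|^{-1},\qquad |s_3|\lesssim|k|^{-2},\qquad |s|\lesssim|k|^{-2}\ \text{ if }k_3\ne0.
\end{equation}
There are $O(N^2)$ values of $k_H$, and $|k|^2\ge N^2(1+n^2)$ when $k_3=nN$. Hence
\begin{equation}\label{size k}
\sum_k|k|^{-2}\lesssim1,\qquad \sup_k|k|^{-2}\le N^{-2}.
\end{equation}

\subsection{Main Results}\label{sec results}
Let $\LL_\sigma B=\sigma\cdot\nabla B-B\cdot\nabla\sigma$, which equals $\curl(B\times\sigma)$ for divergence free fields. Equation \eqref{intro eq} stands for $dB^\eps_t=\eta\Delta B^\eps_tdt+\sum_{k,j}\LL_{\sigma_{k,j}}B^\eps_t\circ dZ^{k,j}_t$, whose It\^o form is
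\begin{equation}\label{ito eq}
dB^\eps_t=\Big(\eta\Delta+\sum_{k,j}\LL_{\sigma_{-k,j}}\LL_{\sigma_{k,j}}\Big)B^\eps_t\,dt+\sum_{k,j}\LL_{\sigma_{k,j}}B^\eps_t\,dZ^{k,j}_t.
\end{equation}
We fix $T>0$ and a deterministic, zero mean, divergence free datum $B^\eps_0\in L^2(\T^3_\eps;\R^3)$.

\begin{definition}\label{def sol}
A weak solution is an adapted process of zero mean, divergence free fields, weakly continuous in $L^2$, which satisfies \eqref{ito eq} against smooth divergence free test fields and for which
\[
\E\Big[\sup_{t\le T}\|B^\eps_t\|^2+\int_0^T\|\nabla B^\eps_t\|^2dt\Big]<\infty.
\]
\end{definition}

For fixed $N$, \eqref{ito eq} is a linear parabolic equation with $\sum_{k,j}\|\sigma_{k,j}\|_{W^{1,\infty}}^2<\infty$, and it has a unique weak solution by the classical theory \cite[Chapters 3--5]{F}. This is the only external fact we use, and it serves only to define $B^\eps$. We write $A^\eps_t$ for the potential of $B^\eps_t$ and omit $\eps$ from Fourier coefficients.

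The coefficients of the limit equation are
\begin{equation}\label{limit coeff}
\eta_T=\frac{\pi\log2}{C_{1,H}^2},\qquad \alpha=\frac{2\pi\rho\log2}{C_{1,H}C_{2,H}}\,\one_{\{\gamma=4\}}.
\end{equation}
They come from the following direct computation, carried out in Appendix \ref{app corrector}.

\begin{lemma}\label{lemma fourier}
For every $p\in\Z^{3,N}_0$, with $\hB_t(0)=0$,
\begin{equation}\label{fourier eq}
d\hB_t(p)=-D_p\hB_t(p)\,dt+i\sum_{k,j}p\times\big(\hB_t(p-k)\times s_{k,j}\big)\,dZ^{k,j}_t,
\end{equation}
where, for a real number $\alpha_N$,
\[
D_pb=\lambda_pb-i\alpha_N\,p\times b_H,\qquad \lambda_p=\eta|p|^2+\sum_{k,j}|s_{k,j}\cdot p|^2.
\]
Moreover, for all $h\in\Z^2_0$,
\begin{equation}\label{coeff conv}
\big|\lambda_h|h|^{-2}-\eta-\eta_T\big|\lesssim N^{-1},\qquad |\alpha_N-\alpha|\lesssim N^{-1}+\one_{\{\gamma>4\}}N^{2-\gamma/2}.
\end{equation}
\end{lemma}

Writing $\overline B_t=(\partial_2\lA_t,-\partial_1\lA_t,\lB_t)$, equation \eqref{intro limit} becomes the system on $\T^2$
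\begin{equation}\label{limit system}
\partial_t\lA_t=(\eta+\eta_T)\Delta\lA_t,\qquad \partial_t\lB_t=(\eta+\eta_T)\Delta\lB_t-\alpha\Delta\lA_t.
\end{equation}
The last term is written in \cite{BFL} as $\operatorname{div}(\mathcal R_\gamma\nabla^\perp\lA_t)$, where $\mathcal R_\gamma$ is $\alpha$ times the rotation by $\pi/2$. Set
\[
\omega_\theta(N)=N^{-2\theta}\quad\text{for }\theta\in(0,1),\qquad \omega_1(N)=N^{-2}\log N.
\]

\begin{theorem}\label{main thm}
Let Hypothesis \ref{hyp} hold, and suppose that
\begin{equation}\label{data}
\mA{0}\rightharpoonup\lA_0,\quad \mB{0}\rightharpoonup\lB_0\quad\text{in }L^2(\T^2),\qquad M:=\sup_\eps\big(\|A^\eps_0\|^2+\|B^{3,\eps}_0\|^2\big)<\infty.
\end{equation}
Let $(\lA,\lB)$ solve \eqref{limit system} with datum $(\lA_0,\lB_0)$. There is $N_0$, depending only on the parameters in Hypothesis \ref{hyp}, such that for all $N\ge N_0$ and $\theta\in(0,1]$
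\begin{align}
\sup_{t\le T}\E\norm{\mA{t}-\lA_t}^2_{\dot H^{-\theta}}&\lesssim_\theta\norm{\mA{0}-\lA_0}^2_{\dot H^{-\theta}}+M\omega_\theta(N),\label{rate A}\\
\sup_{t\le T}\E\norm{\mB{t}-\lB_t}^2_{\dot H^{-\theta}}&\lesssim_\theta\norm{\mB{0}-\lB_0}^2_{\dot H^{-\theta}}+\norm{\mA{0}-\lA_0}^2_{\dot H^{-\theta}}\notag\\
&\qquad+M\big(\omega_\theta(N)+\one_{\{\gamma>4\}}N^{4-\gamma}\big).\label{rate B}
\end{align}
In particular both left hand sides tend to $0$ as $N\to\infty$. Furthermore,
\begin{equation}\label{decay}
\E\big[\|A^\eps_t\|^2+\|B^{3,\eps}_t\|^2\big]\lesssim Me^{-\eta t},\qquad t\in[0,T].
\end{equation}
None of the constants depends on $T$.
\end{theorem}

\begin{remark}\label{remark comparison}
Theorem \ref{main thm} contains \cite[Theorem 2.15]{BFL}. In our normalization, the assumptions on the data made there are the two weak convergences and the boundedness of $\|(A^\eps_0)'\|$ and $\|(B_0^{3,\eps})'\|$. They are equivalent to \eqref{data}, because weakly convergent sequences are bounded and $\|(\overline{A^\eps_0})_H\|=\|\mB{0}\|_{\dot H^{-1}}\le\|\mB{0}\|$.

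The conclusions in \cite{BFL} involve exponents $0<\theta_3<\theta_2<\theta_1\le1$. They are \eqref{rate A} with $\theta=\theta_2$ and \eqref{rate B} with $\theta=\theta_1$, where $\omega_\theta(N)$ is replaced respectively by
\[
N^{-\theta_2}+N^{-\frac{2(\theta_2-\theta_3)}{1+\theta_3}}\qquad\text{and}\qquad N^{-\frac{(\theta_2-\theta_3)(\theta_1-\theta_2)}{1+\theta_3}},
\]
and $\mA{0}-\lA_0$ is always measured in $\dot H^{-\theta_2}$. Both follow from ours, since $\omega_\theta(N)\le N^{-\theta}$, $(\theta_2-\theta_3)(\theta_1-\theta_2)<\theta_1$ and $\|\cdot\|_{\dot H^{-\theta_1}}\le\|\cdot\|_{\dot H^{-\theta_2}}$.
\end{remark}

\begin{remark}\label{remark constant}
The value of $\eta_T$ printed in \cite[Section 2.3]{BFL} is twice that in \eqref{limit coeff}. It is the limiting variance of a horizontal component of $W_1^\eps$, whereas the corrector contains half of this variance. If the It\^o equation displayed in \cite{BFL} is taken as the definition of the model, the only change is that $D_p$ contains the additional nonnegative scalar term $(\eta_T+O(N^{-1}))|p_H|^2$. This preserves \eqref{drift bound} below, so the same proof gives the theorem for that equation, with $2\eta_T$ in \eqref{limit system}.
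\end{remark}

\subsection{Strategy of the Proof}\label{sec strategy}
By \eqref{fourier eq}, the expectation of each mode solves an explicit linear ODE. The real task is to show that the variances are small.

Under pure transport, the mode $l$ would feed the mode $l+k$ at rate $2\sum_j|s_{k,j}\cdot l|^2$, and the corrector would remove exactly this amount from the mode $l$. We look for norms in which stretching hardly changes this balance. For a parameter $\delta\in(0,1)$ and $l\in\Z^{3,N}_0$, define a Hermitian norm on $\C^3$ by
\begin{equation}\label{def norm}
|b|_l^2=\frac{|b_H|^2}{w_l^2}+\mu_l^2|b_3|^2,\qquad w_l=|l_H|+\delta|l_3|,\qquad
\mu_l=\begin{cases}\delta&\text{if }l_3=0,\\ \delta^2&\text{if }l_3\ne0,\end{cases}
\end{equation}
and denote its scalar product by $\langle\cdot,\cdot\rangle_l$.

For $l_3=0$ this norm measures $A^3$ and $\delta B^3$, which a planar flow merely transports. The small weight on $b_3$ discounts the production of vertical field from horizontal field, including the alpha-term. Lowering it to $\delta^2$ discounts the transfer from the mean to the oscillating modes. The factor $\delta$ in $w_l$ makes the planar stretching of oscillating modes small. Every other error carries a factor $1/N$.

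The resulting energy inequality controls the total quadratic variation of all modes. By \eqref{size k}, any single mode receives only $O(N^{-2})$ times this bound, which gives the convergence.

\section{A Priori Estimates}\label{sec a priori}
In this section $N\ge\delta^{-4}$, and constants do not depend on $\delta$.

\begin{lemma}\label{key lemma}
Let $l\in\Z^{3,N}_0$ and $b\in\C^3$ with $b\cdot l=0$. Then
\begin{equation}\label{drift bound}
\operatorname{Re}\langle D_lb,b\rangle_l\ge\big(\lambda_l-C\delta|l|^2\big)|b|_l^2.
\end{equation}
Moreover, if $s=s_{k,j}$ and $p=l+k\ne0$,
\begin{equation}\label{noise bound}
|p\times(b\times s)|_p\le\Big(|s\cdot l|+C\delta\frac{|l|}{|k|}\Big)|b|_l.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $|b|_l=1$. We shall use \eqref{size s} together with
\[
|b_H|\le w_l\le2|l|,\qquad |b_3|\le\mu_l^{-1}\le\delta^{-2},\qquad |k|\ge\delta^{-4},\qquad |l|\ge\delta^{-4}\ \text{ if }l_3\ne0.
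\]
By \eqref{cross}, $|l\times b_H|_l\le|l_3|+\delta|l||b_H|\le3\delta|l|^2$. Since $|\alpha_N|\lesssim1$, this proves \eqref{drift bound}.

For \eqref{noise bound}, put $m=b\times s$, $g=p\times m$ and $r=\delta|l|/|k|$. From $b\cdot l=s\cdot k=0$ we get
\[
l\times m=(s\cdot l)b,\qquad g=(s\cdot l)b-(b\cdot k)s.
\]
By the triangle inequality in $\R^2$, it suffices to show that
\begin{equation}\label{two claims}
\frac{|g_H|}{w_p}\le|s\cdot l|\frac{|b_H|}{w_l}+Cr,\qquad \mu_p|g_3|\le|s\cdot l|\,\mu_l|b_3|+Cr.
\end{equation}

\emph{Horizontal part.} Identity \eqref{cross} with $q=l$, and the bound $|m_3|\le|s||b_H|$, give respectively
\[
|l_H||m_3|\le|s\cdot l||b_H|+|l_3||m_H|,\qquad \delta|l_3||m_3|\le Cr|b_H|.
\]
Their sum is a bound on $w_l|m_3|$. Inserting it in \eqref{cross} with $q=p$, we find
\[
\frac{|g_H|}{w_p}\le|m_3|+\frac{|p_3|}{w_p}|m_H|\le|s\cdot l|\frac{|b_H|}{w_l}+Cr+\Big(\frac{|l_3|}{w_l}+\frac{|p_3|}{w_p}\Big)|m_H|.
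\]
The bracket vanishes if $k_3=l_3=0$. Otherwise it is at most $2/\delta$, and $|s|\lesssim\delta^4|l|/|k|$, because either $|s|\lesssim|k|^{-2}$ or $|l|\ge\delta^{-4}$. In that case
\[
|m_H|\le|s_3||b_H|+|s||b_3|\lesssim\frac{|l|}{|k|^2}+\delta^2\frac{|l|}{|k|}\lesssim\delta r,
\]
and the first inequality in \eqref{two claims} follows.

\emph{Vertical part.} We have
\[
\mu_p|g_3|\le\big(|s\cdot l|+|k_3||s_3|\big)\mu_p|b_3|+\delta|b_H||k||s_3|,
\]
and the last term is at most $Cr$. If $k_3=0$, then $\mu_p=\mu_l$ and we are done. If $k_3\ne0$, the first term is at most
\[
C\Big(\frac{|l|}{|k|^2}+\frac1{|k|}\Big)\frac{\mu_p}{\mu_l}\le C\delta^3\frac{|l|}{|k|}+\frac{C}{|k|}\,\frac{\mu_p}{\mu_l}.
\]
This is bounded by $Cr$ because $\mu_p/\mu_l\le\delta|l|$. Indeed, if $l_3=0$ then $p_3\ne0$ and the ratio equals $\delta$, while if $l_3\ne0$ the ratio is at most $\delta^{-1}\le\delta|l|$.
\end{proof}

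Define the energy and the variance of a mode, and the total energy, by
\[
E_t(p)=\E|\hB_t(p)|_p^2,\qquad V_t(p)=\E\big|\hB_t(p)-\E\hB_t(p)\big|_p^2,\qquad \mathcal E_t=\sum_pE_t(p).
\]

\begin{proposition}\label{prop variance}
There is $\delta\in(0,1)$, depending only on the parameters in Hypothesis \ref{hyp}, such that for all $N\ge\delta^{-4}$ and $t\in[0,T]$
\[
\mathcal E_t\le e^{-\eta t}\mathcal E_0,\qquad \sum_pV_t(p)\lesssim\mathcal E_0,\qquad \sup_pV_t(p)\lesssim N^{-2}\mathcal E_0.
\]
\end{proposition}

\begin{proof}
Set $E_t(0)=0$ and
\[
\mathcal D_t=\sum_l|l|^2E_t(l),\qquad F_t(p)=2\sum_{k,j}\E\big|p\times\big(\hB_t(p-k)\times s_{k,j}\big)\big|_p^2.
\]
Since $|b|_l\le|b|$, Definition \ref{def sol} gives $\mathcal D\in L^1(0,T)$. Squaring \eqref{noise bound} and using $|s_{k,j}\cdot l|\lesssim|l|/|k|$, we obtain
\[
F_t(p)\le2\sum_{j}\sum_{k+l=p}\Big(|s_{k,j}\cdot l|^2+C\delta\frac{|l|^2}{|k|^2}\Big)E_t(l).
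\]
By \eqref{size k} and the definition of $\lambda_l$, it follows that
\begin{equation}\label{F bounds}
\sum_pF_t(p)\le2\sum_l\big(\lambda_l-\eta|l|^2+C\delta|l|^2\big)E_t(l)\lesssim\mathcal D_t,\qquad \sup_pF_t(p)\lesssim N^{-2}\mathcal D_t.
\end{equation}
In particular, the stochastic integral in \eqref{fourier eq} is a square integrable martingale. Both $X_t=\hB_t(p)$ and $X_t=\hB_t(p)-\E\hB_t(p)$ have drift $-D_pX_t$ and this martingale part. For either of them, It\^o's formula in $\C^3$ and \eqref{drift bound} give, for almost every $t$,
\begin{equation}\label{mode balance}
\frac d{dt}\E|X_t|_p^2=-2\,\E\operatorname{Re}\langle D_pX_t,X_t\rangle_p+F_t(p)\le-2\big(\lambda_p-C\delta|p|^2\big)\E|X_t|_p^2+F_t(p).
\end{equation}

Take the first choice of $X_t$ and sum over $p$. All series converge absolutely in $L^1(0,T)$, because $\mathcal D$ is integrable. The terms containing $\lambda$ cancel against those in \eqref{F bounds}, leaving
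\[
\frac d{dt}\mathcal E_t\le-(2\eta-C\delta)\mathcal D_t.
\]
Fix $\delta$ so that $C\delta\le\eta$, both here and in \eqref{mode balance}. Then $\eta\int_0^T\mathcal D_t\,dt\le\mathcal E_0$, and $\mathcal E_t\le e^{-\eta t}\mathcal E_0$ because $\mathcal D_t\ge\mathcal E_t$.

For the second choice $X_0=0$. Since $\lambda_p\ge\eta|p|^2$, \eqref{mode balance} gives $V_t(p)\le\int_0^TF_u(p)\,du$. The two bounds on $V_t$ now follow from \eqref{F bounds}.
\end{proof}

\section{Proof of Theorem \ref{main thm}}\label{sec proof}
Fix $\delta$ as in Proposition \ref{prop variance} and let $N\ge N_0:=\lceil\delta^{-4}\rceil$. From now on constants may depend on this $\delta$. Since $\delta|l|\le w_l\le2|l|$ and $\delta^2\le\mu_l\le1$, the energy $\mathcal E_t$ is comparable to $\E[\|A^\eps_t\|^2+\|B^{3,\eps}_t\|^2]$. This gives $\mathcal E_0\lesssim M$ and \eqref{decay}. To prove \eqref{rate A} and \eqref{rate B}, we write each mean square error as a variance plus the squared error of the expectation.

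\emph{Variances.} By \eqref{potential}, $|\hB(h)|_h^2=|\widehat A^3(h)|^2+\delta^2|\hB^3(h)|^2$ for every divergence free field $B$ and every $h\in\Z^2_0$. We use the last bound of Proposition \ref{prop variance} for $|h|\le N$ and the second one for $|h|>N$:
\begin{align}\label{variance}
\E\norm{\mA{t}-\E\mA{t}}^2_{\dot H^{-\theta}}+\delta^2\,\E\norm{\mB{t}-\E\mB{t}}^2_{\dot H^{-\theta}}
&=\sum_{h\in\Z^2_0}\frac{V_t(h)}{|h|^{2\theta}}\notag\\
&\lesssim\frac M{N^2}\sum_{\substack{h\in\Z^2_0\\ |h|\le N}}\frac1{|h|^{2\theta}}+\frac M{N^{2\theta}}\lesssim_\theta M\omega_\theta(N).
\end{align}

\emph{Expectations.} For $h\in\Z^2_0$ we have $h\times b_H=(h^\perp\cdot b)e_3$. Taking expectations in \eqref{fourier eq} and using \eqref{potential}, we get
\[
\frac d{dt}\E\widehat A^3_t(h)=-\lambda_h\E\widehat A^3_t(h),\qquad \frac d{dt}\E\hB^3_t(h)=-\lambda_h\E\hB^3_t(h)+\alpha_N|h|^2\,\E\widehat A^3_t(h).
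\]
Hence the column vectors $y_t=(\E\widehat A^3_t(h),\E\hB^3_t(h))$ and $z_t=(\widehat\lA_t(h),\widehat\lB_t(h))$ are given, with $\tau=|h|^2t$, by
\[
y_t=S_\tau\big(\lambda_h|h|^{-2},\alpha_N\big)y_0,\qquad z_t=S_\tau(\eta+\eta_T,\alpha)z_0,\qquad
S_\tau(\kappa,a)=e^{-\kappa\tau}\begin{pmatrix}1&0\\a\tau&1\end{pmatrix}.
\]
For $\kappa\ge\eta$ and $|a|\le C$, the matrix $S_\tau(\kappa,a)$ is bounded and Lipschitz in $(\kappa,a)$, uniformly in $\tau\ge0$, because $(1+\tau^2)e^{-\eta\tau}$ is bounded. Its first row is $(e^{-\kappa\tau},0)$. Therefore \eqref{coeff conv} yields
\begin{align*}
|y^1_t-z^1_t|&\lesssim|y^1_0-z^1_0|+N^{-1}|y_0|,\\
|y^2_t-z^2_t|&\lesssim|y_0-z_0|+\big(N^{-1}+\one_{\{\gamma>4\}}N^{2-\gamma/2}\big)|y_0|.
\end{align*}
Square these inequalities, multiply by $|h|^{-2\theta}$ and sum over $h$, noting that $\sum_h|y_0|^2\le M$. Adding \eqref{variance} gives \eqref{rate A} and \eqref{rate B}. Finally, the initial errors tend to $0$ by \eqref{data}, since the embedding of $L^2(\T^2)$ in $H^{-\theta}(\T^2)$ is compact. \qed

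\appendix
\section{Proof of Lemma \ref{lemma fourier}}\label{app corrector}
Let $s=s_{k,j}$, $b\cdot l=0$ and $p=l+k$. By the definition of $\LL$,
\[
\LL_{\sigma_{k,j}}(be^{il\cdot x})=ig\,e^{ip\cdot x},\qquad g=(s\cdot l)b-(b\cdot k)s=p\times(b\times s).
\]
This identifies the stochastic term in \eqref{fourier eq}. Apply the same rule once more, with $\sigma_{-k,j}=s^*e^{-ik\cdot x}$. Since $s^*\cdot p=s^*\cdot l$ and $g\cdot k=(s\cdot l)(b\cdot k)$,
\begin{align}\label{double lie}
\LL_{\sigma_{-k,j}}\LL_{\sigma_{k,j}}(be^{il\cdot x})&=-\big[(s^*\cdot l)g+(g\cdot k)s^*\big]e^{il\cdot x}\notag\\
&=\big[-|s\cdot l|^2b+(b\cdot k)\,l\times(s\times s^*)\big]e^{il\cdot x}.
\end{align}
The vector $s$ is real, so that $s\times s^*=0$, unless $k_3=0$ and $j=1$. In that case $k^\perp\times e_3=k$ gives
\[
s\times s^*=\frac{2i\rho\,k}{C_{1,H}C_{2,H}|k|^{2+\gamma/2}}.
\]
Let $\Sigma_a=\sum_{k_3=0}|k|^{-a}$. The annulus over which we sum is invariant under $k\mapsto k^\perp$, and on it $(b\cdot k)k+(b\cdot k^\perp)k^\perp=|k|^2b_H$. Thus, for every $b\in\C^3$,
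\begin{equation}\label{isotropy}
\sum_{k_3=0}\frac{(b\cdot k)k}{|k|^{2+a}}=\sum_{k_3=0}\frac{(b\cdot k^\perp)k^\perp}{|k|^{2+a}}=\frac{\Sigma_a}2\,b_H.
\end{equation}
Summing \eqref{double lie} over $k$ and $j$, we see that the drift in \eqref{ito eq} acts on the mode $l$ as $-D_l$, with
\[
\alpha_N=\frac{\rho\,\Sigma_{\gamma/2}}{C_{1,H}C_{2,H}}.
\]
Every term of \eqref{fourier eq} is orthogonal to $p$, so testing \eqref{ito eq} against divergence free Fourier modes proves \eqref{fourier eq}.

Now let $h\in\Z^2_0$. By \eqref{size s} and \eqref{size k}, the indices with $k_3\neq0$ contribute $O(N^{-2})|h|^2$ to $\lambda_h$. Using \eqref{isotropy} with $a=2$ and $b=h$ for the others, we obtain
\[
\frac{\lambda_h}{|h|^2}=\eta+\frac{\Sigma_2}{2C_{1,H}^2}+O(N^{-2}).
\]
Counting lattice points gives $\Sigma_{\gamma/2}\lesssim N^{2-\gamma/2}$. Moreover
\[
\Sigma_2=\int_{\{x\in\R^2:\ N\le|x|\le2N\}}\frac{dx}{|x|^2}+O(N^{-1})=2\pi\log2+O(N^{-1}).
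\]
Indeed, the $O(N)$ unit squares that meet the boundary of the annulus contribute $O(N^{-2})$ each, and on each of the other $O(N^2)$ squares the integrand varies by $O(N^{-3})$. This proves \eqref{coeff conv}. \qed

\end{document}
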